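\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cU{\mathcal{U}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Perf}{{\rm Perf}}
\newcommand{\cone}{{\rm cone}}
\newcommand{\fib}{{\rm fib}}
\newcommand{\id}{{\rm id}}
\newcommand{\Dfd}{\cD_{\rm fd}}

\title{Proper Calabi-Yau completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that, for every finite graded quiver $Q$ and every $n \geq 4$, the $n$-Calabi-Yau completion of the complex path algebra of $Q$ is a localization of a smooth and proper $n$-Calabi-Yau dg algebra. In particular, in each dimension $n\geq 4$, smooth proper Calabi-Yau categories contain collections of spherical objects with arbitrarily prescribed graded morphism spaces. The proof closes up a relative Calabi-Yau structure whose boundary monodromy is trivial.
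\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Keller's $n$-Calabi-Yau completion $\Pi_n(A)$ of a smooth dg algebra \cite{Kel11} plays the role of the total space of a shifted canonical bundle. Yeung \cite{Yeu} constructed its Calabi-Yau structure and extended the construction to dg functors, obtaining relative Calabi-Yau structures in the sense of Brav and Dyckerhoff \cite{BD}. These completions are local models: they are smooth, but rarely proper. It is natural to ask which of them occur as open pieces of a compact Calabi-Yau space of the same dimension.

For varieties one expects strong restrictions. If Calabi-Yau $n$-folds have bounded Betti numbers, then their derived categories cannot contain arbitrarily long $A_m$-chains of spherical objects. We show that, for dg categories, there is no restriction at all on the quiver once $n\geq4$. We work over $k=\mathbb C$. A functor $\cC\to\Pi$ is called a \emph{localization} (or homological epimorphism) if the restriction $\cD(\Pi)\to\cD(\cC)$ is fully faithful.

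\begin{thm}[= Theorem \ref{main}]\label{main_intro}
Let $Q$ be a finite graded quiver, possibly with loops and oriented cycles, and let $n\geq 4$. There is a smooth and proper dg algebra $\cC$ with an $n$-Calabi-Yau structure, together with a localization $\Perf(\cC)\to\Perf(\Pi_n(kQ))$.
\end{thm}

Finite-dimensional $\Pi_n(kQ)$-modules restrict to perfect $\cC$-modules, because $\cC$ is smooth. The simple modules of an acyclic quiver therefore give the following.

\begin{cor}
Let $n\geq4$, and let $V_{ij}$, $1\leq i<j\leq r$, be any finite-dimensional graded vector spaces. Some smooth proper $n$-Calabi-Yau category contains $n$-spherical objects $Z_1,\dots,Z_r$ with $\Hom^*(Z_i,Z_j)\cong V_{ij}$ for all $i<j$.
\end{cor}

The algebras in Theorem \ref{main_intro} are the Ginzburg dg algebras with zero potential. They also describe the wrapped Fukaya categories of plumbings of copies of $T^*S^n$ \cite{KL}. We do not treat non-zero deformation parameters, and we do not know whether the theorem holds for $n=3$ (see Remark \ref{three}).

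The closest earlier results are of two kinds. Efimov showed that finitely cellular dg categories are quotients of proper categories with a full exceptional collection \cite{Efi2}, while general categories of finite type need not have smooth compactifications \cite{Efi1}. Those compactifications are not Calabi-Yau in general. On the other side, there are symplectic and non-K\"ahler complex Calabi-Yau manifolds of unbounded topology \cite{FP,HS}, but these constructions do not supply smooth proper dg algebras.

The proof rests on a general criterion. Let $\cF$ be a smooth proper $(n-1)$-Calabi-Yau category with $HH^0(\cF)=k$ and $HH^{<0}(\cF)=0$. A \emph{filling} of $\cF$ is a relative $n$-Calabi-Yau functor from $\cF$ to a smooth proper category $\cB$. Write $S:\cD(\cB)\to\cD(\cF)$ for restriction and $S^L$ for its left adjoint. The \emph{monodromy} of the filling is $\Theta=\fib(\id\to SS^L)$.

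\begin{thm}[= Theorem \ref{closing}]\label{closing_intro}
If $\Theta\cong\id$ and $S\neq0$, then the category of perfect $\cB$-modules killed by $S$ embeds fully faithfully in a smooth proper $n$-Calabi-Yau category.
\end{thm}

One may picture the resulting category as the Fukaya category of a torus with coefficients in $\cF$, having two singular fibres modelled on $\cB$. We glue it from two annuli along localizations. This follows the description of two-periodic Fukaya categories of surfaces by pants decompositions, due to Lee \cite{Lee} and Pascaleff and Sibilla \cite{PS}. For surfaces with boundary, categories with coefficients are studied in \cite{Chr,Mam}. We use this work as motivation only.

The difficulty is to find fillings with trivial monodromy. Monodromies can be multiplied, but the evident fillings all contribute negative shifts. For example, a handle contributes a commutator of autoequivalences times $[-4]$. On the cube of an elliptic curve, however, a large positive shift is a product of commutators at the rate of $[6]$ per commutator. This surplus pays for any number of the singular fibres that we need. We then realize $Q$ by cones of morphisms between objects in these fibres.

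\section{Bimodules and localizations}

Dg categories are considered up to Morita equivalence. We regard $\cD(\cA)$ as a $k$-linear stable $\infty$-category, with compact objects $\Perf(\cA)$. A functor $\cA\to\cB$ means a functor $\Perf(\cA)\to\Perf(\cB)$, and bimodules are identified with colimit-preserving functors. We write $\Hom$ for the morphism complex and $\Hom^*$ for its total cohomology. Arrows of quivers are graded homologically.

As in \cite[\S4]{Yeu}, an $n$-Calabi-Yau structure on a smooth category $\cA$ is a class $\omega\in HN_n(\cA)$ for which $\omega^\#:\cA^![n]\to\cA$ is invertible. We use two standard facts.

\begin{enumerate}
\item[(L1)] Let $t$ be an endomorphism of the identity of $\cD(\cA)$. The quotient $\cA[t^{-1}]$ of $\Perf(\cA)$ by the cones of $t$ is a localization. Its modules are the $\cA$-modules on which $t$ is invertible, and its morphism spaces are $\Hom^*(a,a')[t^{-1}]$. For each perfect object $g$ of the quotient, $g\oplus g[1]$ lifts to $\Perf(\cA)$ \cite{Nee}.
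\item[(L2)] Induction of bimodules commutes with duals of perfect bimodules. Along a localization it takes the diagonal to the diagonal, and $\omega^\#$ to the map defined by the image of $\omega$ \cite[\S\S2, 5]{Yeu}. Hence a Calabi-Yau structure induces one on every localization.
\end{enumerate}

Write $\Dfd$ for the modules with finite-dimensional total homology. The first step of the next proof is a case of reflexivity, as in \cite{BGO}.

\begin{lem}\label{extend}
Let $\Pi$ be a smooth dg algebra with $H_i(\Pi)=0$ for $i<0$ and $\dim H_i(\Pi)<\infty$ for all $i$. Let $\cC$ be smooth and proper. Every fully faithful functor $\iota:\Dfd(\Pi)\to\Perf(\cC)$ is given by restriction along a localization $\cC\to\Pi$.
\end{lem}

\begin{proof}
Consider $h(P)=\Hom(P,-)$, from $\Perf(\Pi)^{\rm op}$ to exact functors $\Dfd(\Pi)\to\Perf(k)$. We have $h(P)=\varinjlim_m\Hom(\tau_{\leq m}P,-)$ with $\tau_{\leq m}P\in\Dfd(\Pi)$. Thus
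\[
\Hom(h(P),h(P'))=\varprojlim_m\Hom(P',\tau_{\leq m}P)=\Hom(P',P),
\]
and $h$ is fully faithful. The simple modules generate $\Dfd(\Pi)$, so the target of $h$ consists of the finite-dimensional modules over their endomorphism dg algebra. This algebra has cohomology in non-negative degrees, semisimple in degree zero. Filtering a minimal $A_\infty$-module by degree exhibits it as an iterated extension of simple modules. These are the images under $h$ of the indecomposable summands of $\Pi$. So $h$ is an equivalence.

We obtain $\pi:\Perf(\cC)\to\Perf(\Pi)$ with $\Hom(\pi c,T)=\Hom(c,\iota T)$. Its right adjoint $\pi^R$ extends $\iota$. The cone $K$ of $\pi\pi^R\to\id$ is a perfect $\Pi$-bimodule, since $\cC$ and $\Pi$ are smooth. For simple modules $T,T'$, full faithfulness of $\iota$ gives
\[
\Hom_{\Pi^e}(K,\Hom_k(T,T'))=\Hom(K(T),T')=0.
\]
If $K\neq0$, its lowest homology has a simple quotient, necessarily of the form $\Hom_k(T,T')$. Hence $K=0$.
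\end{proof}

\section{Fillings and monodromy}

Fix a smooth proper category $\cF$ with a $d$-Calabi-Yau structure $\omega$, and put $n=d+1$. We assume that $\cF$ is \emph{connected}: $HH^0(\cF)=k$ and $HH^{<0}(\cF)=0$.

We say that a smooth category $\cB$ \emph{bounds} $r$ copies of $\cF$ if we are given a functor $\cF^{\sqcup r}\to\cB$ with a relative $n$-Calabi-Yau structure whose boundary on each copy is $\pm\omega$. The restrictions $S_i:\cD(\cB)\to\cD(\cF)$ are the \emph{boundary functors}, and each carries a sign. Replacing $S_i$ by $S_i[\pm1]$ reverses its sign. Composing it with an autoequivalence that preserves $\omega$ keeps the sign. For $r=1$, non-degeneracy means that the relative class makes
\begin{equation}\label{nondeg}
\cB^![d]\longrightarrow S^LS\longrightarrow\id
\end{equation}
an exact triangle. The second map is the counit, and the first is its dual, transported by $\omega^\#$.

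\begin{thm}[{\cite[Theorems 5.14 and 6.2]{BD}}]\label{BDthm}
\begin{enumerate}
\item The category $\cF$ bounds two copies of $\cF$, with identity boundary functors of opposite signs. The category whose modules are the arrows $V_0\to V_1$ in $\cD(\cF)$ bounds three copies. Its boundary functors are $V_0$, $V_1$ and the cone, with signs $+,-,+$.
\item If two bounding categories are glued along boundary copies of opposite signs, the homotopy pushout bounds the remaining copies. Its class is obtained by gluing the two relative classes.
\end{enumerate}
\end{thm}

Part (1) is the tensor product with $(\cF,\omega)$ of the structures on the quivers $A_1$ and $A_2$. The derived category of a pushout is the fibre product along the restriction functors. Suppose that $S_1,S_2$ are boundary functors of $\cB$ with opposite signs. Gluing $\cB$ to the category of arrows gives a bounding category $\cB^\flat$ with
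\begin{equation}\label{flat}
\cD(\cB^\flat)=\{(b\in\cD(\cB),\ e:S_1b\to S_2b)\}.
\end{equation}
Here $S_1,S_2$ are replaced by the single boundary functor $S=\cone(e)$, which has the sign of $S_2$.

\begin{defn}
The \emph{monodromy} of a boundary functor $S$ is $\Theta=\fib(\id\to SS^L)$. A \emph{filling} is a proper category bounding one copy of $\cF$. We normalize its sign to be $+$.
\end{defn}

The next lemma is a variant of the formula for the twist of a glued spherical functor \cite{HLS,Bar}.

\begin{lem}\label{fusion}
Let $\cB$ be proper, with exactly two boundary functors, of opposite signs. Suppose that $S_1S_2^L=0=S_2S_1^L$. Then $\cB^\flat$ is a filling with monodromy $\Theta_2\Theta_1$.
\end{lem}

\begin{proof}
The category $\cB^\flat$ is the tensor category of the perfect bimodule $S_2^LS_1$. The square of this bimodule vanishes, so $\cB^\flat$ is proper. For $V\in\cD(\cF)$, let $X(V)$ be $S_1^LV[-1]\oplus S_2^L\Theta_1V$ with structure map
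\[
S_1S_1^LV[-1]\xrightarrow{\ \partial\ }\Theta_1V\longrightarrow S_2S_2^L\Theta_1V .
\]
As $\cone(\partial)=V$, there is a functorial triangle $V\to SX(V)\to\Theta_2\Theta_1V[1]$. It remains to see that its first map is the unit of an adjunction $X\dashv S$. The complex $\Hom(X(V),(b,e))$ is the fibre of
\[
\Hom(V[-1],S_1b)\oplus\Hom(\Theta_1V,S_2b)\longrightarrow\Hom(S_1S_1^LV[-1],S_2b).
\]
On the second summand this map is $\partial^*$, with fibre $\Hom(V,S_2b)$. So there is a triangle
\[
\Hom(V,S_2b)\to\Hom(X(V),(b,e))\to\Hom(V,S_1b[1]).
\]
It maps to $\Hom(V,-)$ of the triangle $S_2b\to\cone(e)\to S_1b[1]$, by isomorphisms on the outer terms. This proves the adjunction.
\end{proof}

Given fillings $\cB'$ and $\cB''$, apply the lemma to their disjoint union, with $S_1=S'[-1]$ and $S_2=S''$. We get a filling $\cB'*\cB''$ with monodromy $\Theta''\Theta'$. By \eqref{flat}, it contains $\cB'$ and $\cB''$ as full subcategories, compatibly with the boundary functors, and
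\begin{equation}\label{directed}
\Hom(b'',b')=0,\qquad S:\Hom(b',b'')\xrightarrow{\ \sim\ }\Hom(S'b',S''b'').
\end{equation}

\begin{prop}\label{handle}
If $\alpha,\beta$ are autoequivalences of $\cF$ preserving $\omega$, there is a filling with monodromy $\beta\alpha^{-1}\beta^{-1}\alpha[-4]$.
\end{prop}

\begin{proof}
Apply \eqref{flat} to the boundary functors $\alpha V_0$ and $V_1$ of the category of arrows. The modules of the result are the diagrams
\[
(V_0,\ V_1,\ s:V_0\to V_1,\ t:\alpha V_0\to V_1).
\]
This category is proper, since it consists of two copies of $\cF$ glued along $\id\oplus\alpha$. Its boundary functors $S_1=\cone(s)$ and $S_2=\cone(t)$ have opposite signs. A morphism from $(V,\alpha V,0,\id)$ to the displayed diagram is the same as a morphism $V\to\fib(s)$. This and the symmetric statement give
\[
S_1^LV=(V,\alpha V,0,\id)[-1],\qquad S_2^LV=(\alpha^{-1}V,\alpha^{-1}V,\id,0)[-1].
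\]
Thus $S_2S_1^L=S_1S_2^L=0$. The units are split injections into $V\oplus\alpha^{\pm1}V[-1]$, so $\Theta_1=\alpha[-2]$ and $\Theta_2=\alpha^{-1}[-2]$. Now apply Lemma \ref{fusion} to $S_1$ and $\beta S_2$.
\end{proof}

\section{Closing up a filling}

\begin{thm}\label{closing}
Let $\cB$ be a filling with $\Theta\cong\id$ and $S\neq0$. There is a smooth proper dg algebra $\cC$ with an $n$-Calabi-Yau structure, and a fully faithful functor
\[
\{b\in\Perf(\cB):Sb=0\}\longrightarrow\Perf(\cC).
\]
\end{thm}

We fix $\cB$ and an isomorphism $\Theta\cong\id$ throughout this section. The canonical map $\Theta\to\id$ is then a scalar. If it were non-zero, $SS^L$ would vanish, and so would the retract $S$ of $SS^LS$. Hence the unit $\id\to SS^L$ is split injective, and $S^L$ is conservative.

Since $\cB$ and $\cF$ are smooth and proper, $S$ and both its adjoints preserve perfect objects. The dual twist $\Theta$ is invertible. So is the dual cotwist $\cone(S^LS\to\id)$, by \eqref{nondeg}. By \cite[Theorem 1.1]{AL}, these two conditions imply that the two units give an isomorphism $S^R\oplus S^L\to S^RSS^L$. Equivalently, the composite
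\begin{equation}\label{spherical}
S^L\longrightarrow S^RSS^L\longrightarrow S^R\Theta[1]
\end{equation}
is invertible.

Let $\mathbf D$ be the category of triples $(V_1,b,g:V_1\to Sb)$ with $V_1\in\cD(\cF)$ and $b\in\cD(\cB)$. Put $V_0=\fib(g)$. Equivalently, an object is an arrow $V_0\to V_1$ with an identification of its cone with $Sb$. Let $b'$ be the fibre of the adjoint map $S^LV_1\to b$. The factorization $V_1\to SS^LV_1\to Sb$ of $g$ yields a triangle
\[
\Theta V_1\to V_0\to Sb'.
\]
Sending the triple to $(V_0,b',V_0\to Sb')$ defines an endofunctor $\mu$ of $\mathbf D$. As $\Theta\cong\id$, it interchanges the functors $V_0$ and $V_1$. It is the mutation attached to a spherical functor (compare \cite{HLS}).

\begin{lem}
The functor $\mu$ is an equivalence.
\end{lem}

\begin{proof}
We have $\mu(0,b)=(Sb,b)[-1]$ and $\mu(V,S^LV)=(\Theta V,0)$, with the evident structure maps. Each of these four families is a fully embedded copy of $\cD(\cB)$ or $\cD(\cF)$. The two source families generate $\mathbf D$ under cones, and so do their images. There are no morphisms from $(V,S^LV)$ to $(0,b)$, nor between the images in this order. In the other order, $\mu$ induces the map $\Hom(b,S^LV)\to\Hom(Sb[-1],\Theta V)$ given by \eqref{spherical}, which is invertible.
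\end{proof}

\subsection*{The annulus}
Glue the two categories of Theorem \ref{BDthm}(1) so as to identify $V_0$ with $V_1$. This shows that $\cF[x]=\cF\otimes k[x]$ bounds $\cF$, with boundary functor $M\mapsto M/x:=\cone(x)$. Gluing it to $\cB$ gives a smooth category $\cU$ with an $n$-Calabi-Yau structure $\omega_\cU$, and
\begin{align*}
\cD(\cU)&=\{(M\in\cD(\cF[x]),\ b\in\cD(\cB),\ M/x\simeq Sb)\}\\
&=\{(D\in\mathbf D,\ \varphi:V_1\xrightarrow{\sim}V_0)\}.
\end{align*}
The first description is $k[x]$-linear, with $k[x]$ acting on $\cD(\cB)$ and $\cD(\cF)$ through $x\mapsto0$. So $x$ is an endomorphism of the identity. It is invertible on an object exactly when $b=0$, and $\cU[x^{-1}]=\cF[x^{\pm1}]$.

By the second description, $\mu$ induces an autoequivalence of $\cD(\cU)$. Transporting $x$ along it gives an endomorphism $y$ of the identity, with $\cU[y^{-1}]=\cF[y^{\pm1}]$. It is invertible on an object exactly when $b'=0$. If $b=b'=0$, then $S^LV_1=0$, and the object is zero. Therefore $\cU[(xy)^{-1}]=0$, which means that $xy$ is nilpotent on every perfect object.

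\begin{lem}\label{finite}
For $u,v\in\Perf(\cU)$, the $k[x,y]$-module $N=\Hom^*(u,v)$ is finitely generated.
\end{lem}

\begin{proof}
Let $\mathbf A$ be the category of pairs $(D\in\mathbf D,\ \varphi:V_1\to V_0)$ with $\varphi$ arbitrary. The subcategory $\cD(\cU)$ is closed under limits and colimits. The left adjoint $\ell$ of its inclusion therefore takes compact generators to compact generators. We describe $\mathbf A$ in two ways.

First, giving $\varphi$ amounts to giving $x:V_1\to V_1$ and a null-homotopy of $gx$. Hence $\mathbf A$ is the $k[x]$-linear category of triples $(M,b,M/x\to Sb)$. It has compact generators $(M,S^L(M/x))$ and $(0,b)$, with $M$ and $b$ perfect. It suffices to treat $u=\ell a$ and $v=\ell a'$ for two such generators. As $\cF$ and $\cB$ are proper, $N_0=\Hom^*(a,a')$ is finitely generated over $k[x]$. The map $N_0\to N$ is $k[x]$-linear.

Second, $\mu$ identifies $\mathbf A$ with the category of pairs of arrows $V_0\rightrightarrows V_1$, where the cone of the first arrow is identified with some $Sb$. By Beilinson's description of $\bP^1$, this is
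\[
\cD(\cF\otimes\Perf\,\bP^1)\times_{\cD(\cF)}\cD(\cB),
\]
formed using the fibre at $y=0$. It is linear over $\bP^1$. Its restriction to the chart $y\neq\infty$ is $\cD(\cU)$, and its restriction to the chart $y\neq0$ is $\cD(\cF[y^{-1}])$. The \v Cech triangle gives an exact sequence
\[
N_0\longrightarrow N\oplus N_\infty\longrightarrow H,
\]
where $N_\infty$ is finitely generated over $k[y^{-1}]$ and $H=N[y^{-1}]=N_\infty[y]$.

Let $W$ and $W_\infty$ be the images of $N$ and $N_\infty$ in $H$. Then $W\cap W_\infty$ is the image of $N_0$. It is finite-dimensional, because $x$ is nilpotent on $H$. Choose a finitely generated $k[y]$-submodule $L\subset W$ with $L[y^{-1}]=H$. The quotient $H/(L+W_\infty)$ is $H^1$ of a coherent sheaf on $\bP^1$, so it is finite-dimensional. Since $W\cap(L+W_\infty)=L+(W\cap W_\infty)$, it follows that $W/L$ is finite-dimensional. Finally, the kernel of $N\to W$ lies in the image of $N_0$, so it is finitely generated over $k[x]$.
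\end{proof}

\begin{lem}\label{log}
The Hochschild class of $\omega_\cU$ induces constant multiples of $\omega\,dx/x$ on $\cF[x^{\pm1}]$ and of $\omega\,dy/y$ on $\cF[y^{\pm1}]$.
\end{lem}

\begin{proof}
Inverting $x$ kills $\cB$. So the first class comes from the relative class of $\cF\to\cF[x]$, and is the product of $\omega$ with a one-form on $k[x^{\pm1}]$. By (L2) this form is $cx^m\,dx/x$ with $c\neq0$. Its residue is non-zero, because the boundary of the relative class of $k\to k[x]$ is non-zero. Hence $m=0$.

Transporting $\omega_\cU$ by $\mu$ gives a second Calabi-Yau structure, which induces $c\,\omega\,dy/y$. The two Hochschild classes differ by a unit $z\in HH^0(\cU)$. Since $\cF$ is connected, $HH^0(\cF[y^{\pm1}])=k[y^{\pm1}]$, and $z$ induces some $c'y^{m'}$. Take $u=v$ to be a generator in Lemma \ref{finite}. The image of $N$ in $N[y^{-1}]$ is a finitely generated $k[y]$-module of positive rank, stable under $z$ and $z^{-1}$. This forces $m'=0$.
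\end{proof}

\subsection*{The double}
Put $t=x+y$ and $\cG=\cF[x^{\pm1}]\times\cF[y^{\pm1}]$. As $xy$ is nilpotent, $N[t^{-1}]=N[x^{-1}]\oplus N[y^{-1}]$ for each $N$ as above. Thus $\cU[t^{-1}]=\cG$. Write $j^*:\cD(\cU)\to\cD(\cG)$ for the quotient functor and $j_*$ for its right adjoint.

Let $\cU'$ be a second copy of $\cU$, with endomorphisms $x',y',t'$. Define $j'^*:\cD(\cU')\to\cD(\cG)$ in the same way, using the substitution $x'=x^{-1}$, $y'=y^{-1}$.

\begin{proof}[Proof of Theorem \ref{closing}]
We show that $\cD(\cU)\times_{\cD(\cG)}\cD(\cU')$ is the derived category of the required dg algebra.

\emph{Generation.} A pair with perfect components is compact. Let $u$ be a perfect generator of $\cU$. Let $z$ be the cone of $t$ on $u$, and $z'$ its copy in $\cU'$. By (L1) there is a compact pair $(u\oplus u[1],u')$. If a pair is right orthogonal to $(z,0)$ and $(0,z')$, both its components are restricted from one $\cG$-module. If it is also orthogonal to $(u\oplus u[1],u')$, this module vanishes. So the sum of these three objects is a compact generator. Let $\cC$ be its endomorphism dg algebra. The projections $\cC\to\cU$ and $\cC\to\cU'$ are the quotients by $(0,z')$ and $(z,0)$.

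\emph{Properness.} Take two pairs with perfect components. Let $N$, $N'$ and $H=H_x\oplus H_y$ be their graded morphism spaces in $\cU$, $\cU'$ and $\cG$. We must show that $N\oplus N'\to H$ has finite-dimensional kernel and cokernel.

By Lemma \ref{finite}, the kernel of $N\to H$ is finite-dimensional, since it is killed by powers of both $x$ and $y$. Also $x^rN+y^rN$ has finite codimension in $N$. For large $r$ its image has the form $L_x\oplus L_y$. Here $L_x$ is a finitely generated $k[x]$-submodule with $L_x[x^{-1}]=H_x$, and likewise for $L_y$. The same holds for $N'$, with submodules $L'_x,L'_y$ over $k[x^{-1}]$ and $k[y^{-1}]$. The maps $L_x\oplus L'_x\to H_x$ and $L_y\oplus L'_y\to H_y$ are \v Cech complexes of coherent sheaves on $\bP^1$. This proves the claim.

\emph{Smoothness.} For a $\cC$-bimodule $K$, write $K_{\cU\cU'}$, and so on, for the induced bimodules. Morphism complexes of $\cC$-bimodules are finite limits of those of the induced bimodules, taken over pairs from $\cU,\cU',\cG$. Thus $K$ is perfect, or zero, as soon as the four bimodules indexed by $\cU$ and $\cU'$ are.

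For the diagonal, two of these are the diagonals of $\cU$ and $\cU'$. The others are $j_*j'^*$ and $j'_*j^*$. By symmetry it suffices to treat the $x$-summand of $j_*j'^*$, which is
\[
(M',b)\longmapsto(M'[x'^{-1}],0),\qquad x=x'^{-1}.
\]
Let $\lambda:\cD(\cF[x])\to\cD(\cU)$ be left adjoint to the projection. If $x$ is invertible on $M$, then $\lambda M=(M,0)$. Let $V'$ be the $\cF$-module underlying $M'$. Then $M'[x'^{-1}]$ is the cone of $1-xx'$ on $V'\otimes k[x]$. Our functor is therefore the cone of an endomorphism of $(M',b)\mapsto\lambda(V'\otimes k[x])$. The latter bimodule is induced from the diagonal of $\cF$, along the functors $\cF\to\cU$ and $\cF\to\cU'$ left adjoint to the forgetful functors. It is perfect, so $\cC$ is smooth.

\emph{The Calabi-Yau structure.} The quotients $\cC\to\cU'$ and $\cU\to\cG$ have the same kernel. By the localization theorem \cite{Kel99}, the sequence
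\[
HN_n(\cC)\to HN_n(\cU)\oplus HN_n(\cU')\to HN_n(\cG)
\]
is exact. By Lemma \ref{log}, $\omega_\cU$ and $-\omega_{\cU'}$ agree in $HH_n(\cG)$. They agree in $HN_n(\cG)$ too, since $HH_{>n}(\cG)=0$. Choose a common lift $\omega_\cC$, and let $K$ be the cone of $\omega_\cC^\#$.

By (L2), $K_{\cU\cU}$ and $K_{\cU'\cU'}$ vanish. Both $t$ and $t'$ act invertibly on $j_*j'^*$ and $j'_*j^*$, hence on their duals, and hence on $K_{\cU\cU'}$. So $K_{\cU\cU'}$ is restricted from $K_{\cG\cU'}$, which is induced from $K_{\cU'\cU'}=0$. Symmetrically $K_{\cU'\cU}=0$. Thus $K=0$.

\emph{The embedding.} Let $b\in\Perf(\cB)$ with $Sb=0$. The object $(0,b)$ of $\cD(\cU)$ satisfies $\Hom((0,b),(M,b_1))=\Hom(b,b_1)$. So it is perfect, and $b\mapsto(0,b)$ is fully faithful. It has $V_0=V_1=0$, so it vanishes when $x$ or $y$ is inverted. Pairing it with $0\in\cD(\cU')$ gives the embedding into $\Perf(\cC)$.
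\end{proof}

\section{Fillings with trivial monodromy}

Let $d\geq3$, and let $E$ be the elliptic curve with automorphism group $\boldsymbol\mu_6$. The group $\Gamma'=\boldsymbol\mu_6\times\{\pm1\}^{d-3}$ acts on $E^d$, with $\boldsymbol\mu_6$ acting diagonally on the first three factors. Its determinant takes the values $\pm1$. Let $\Gamma$ be the kernel of the determinant, and put
\[
X=[E^d/\Gamma],\qquad Y=[E^d/\Gamma'],\qquad \cF=\Perf(X).
\]
These are smooth proper orbifolds with trivial generic stabilizers, so their categories are smooth, proper and connected. The volume form spans $HH_d(\cF)$, and $HH_{>d}(\cF)=0$. It therefore lifts uniquely to a $d$-Calabi-Yau structure $\omega$.

Choose three fixed points $p_1,p_2,p_3$ of $\Gamma$. There are $27$ if $d=3$, and otherwise we may take them in $\{0\}\times E[2]^{d-3}$. With trivial linearizations, set
\[
P_0=\mathcal O_X,\qquad P_i=\mathcal O_{p_i}[-1]\quad(i=1,2,3).
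\]
In the exterior algebra of the tangent representation of $\Gamma'$, the trivial character occurs only in degree $0$, and the determinant only in degree $d$. Hence $\Hom(P_i,P_i)=k\oplus k[-d]$ for $0\leq i\leq3$. For distinct $i,j>0$ we have
\begin{equation}\label{P}
\Hom(P_0,P_i)=k[-1],\qquad\Hom(P_i,P_j)=0.
\end{equation}

\begin{lem}\label{cover}
For $0\leq i\leq3$ there is a filling $\cB_i$ with $\Theta^2\cong[-2]$, containing an exceptional object that $S$ takes to $P_i$.
\end{lem}

\begin{proof}
Let $q:X\to Y$ be the \'etale double cover, with involution $\iota$ and sign line bundle $\chi\cong K_Y$. For the functor $q_*:\cF\to\Perf(Y)$ we have $S=q^*$ and $\Theta=\iota^*[-1]$. As $HH_{\geq d}(Y)=0$, the class $\omega$ is the boundary of a relative class. The sequence \eqref{nondeg} reads $\chi\to\id\oplus\chi\to\id$. The second map is the projection, and the first is split injective, being its dual. Since $\Hom^0(\chi,\id)=0$ and $\Hom^0(\chi,\chi)=k$, the first map identifies $\chi$ with the fibre of the second. So $\Perf(Y)$ is a filling.

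It contains the exceptional objects $\mathcal O_Y$ and $\mathcal O_0[-1]$. This settles $i=0$. For $i>0$, compose $S$ with the translation of $X$ taking $0$ to $p_i$.
\end{proof}

\begin{prop}\label{shift}
There is a filling of $\cF$ with monodromy $[2]$.
\end{prop}

\begin{proof}
Let $a$ and $b$ be the spherical twists of $\Perf(E)$ along $\mathcal O_E$ and $\mathcal O_0$. Then $b$ is the tensor product with $\mathcal O_E(0)$, the line bundle of the origin. By \cite{Muk,ST}, we have $\Delta:=aba=bab$ and $\Delta^2=(-1)^*[1]$. Set $u=ba^{-1}$ and $v=b^{-1}a$. Using $a\Delta=\Delta b$, we find
\begin{equation}\label{commutator}
uvu^{-1}v^{-1}=b(a^{-1}b^{-1})a^2(b^{-1}a^{-1})b=b^2\Delta^{-1}a^2\Delta^{-1}b^2=b^6\Delta^{-2}.
\end{equation}

Let $\mathfrak G$ be the group of isomorphism classes of invertible kernels on $E^3\times E^3$, equivariant for the diagonal $\boldsymbol\mu_6$, that act trivially on $HH_3(E^3)$. It acts on $\cF$, by the external product with the identity of $E^{d-3}$. This action preserves $\omega$, because pull-back to $E^d$ is injective on $HH_d$. The group $\mathfrak G$ contains $SL_3(\bZ)$ and the linearized line bundles. It also contains the external cubes of $a$ and $b$: their kernels are equivariant, and $a$ is conjugate to $b$. Denote the cubes of $u,v$ by $\mathbf u,\mathbf v$.

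Elements of $\mathfrak G$ with the same underlying kernel differ by a character of $\boldsymbol\mu_6$, which is central and has order dividing $6$. For a primitive linear form $f:E^3\to E$, let $L_f=f^*\mathcal O_E(0)$. Put $L=L_{z_1}L_{z_2}L_{z_3}$, where $z_i$ are the coordinates. The $(-36)$-th power of \eqref{commutator} then gives
\[
(\mathbf v\mathbf u\mathbf v^{-1}\mathbf u^{-1})^{36}=L^{-216}[108]\quad\text{in }\mathfrak G.
\]
In any group, the $m$-th power of a commutator is a product of $\lfloor m/2\rfloor+1$ commutators \cite{Cul}. So the left side is a product of $19$ commutators.

For $i\neq j$, the divisor of $\wp(z_i)-\wp(z_j)$ shows that $L_{z_j+z_i}L_{z_j-z_i}\cong L_{z_i}^2L_{z_j}^2$ up to a character. Therefore
\[
L_{z_i}^{216}=(L_{z_j+z_i}^{108}L_{z_j}^{-108})\,(L_{z_j-z_i}^{108}L_{z_j}^{-108}).
\]
Each bracket is the commutator of an elementary matrix with $L_{z_j}^{108}$. Thus $L^{216}$ is a product of $6$ commutators, and $[108]$ is a product of $25$ commutators in $\mathfrak G$.

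Combining $25$ fillings from Proposition \ref{handle} by $*$, we obtain the monodromy $[108-4\cdot25]=[8]$. Adding six copies of $\cB_0$ gives $[2]$.
\end{proof}

\begin{rem}\label{three}
On $E^r$, the $m$-th power of \eqref{commutator} produces a shift of size $rm$ from about $m/2$ commutators. The corresponding handles cost about $2m$. There is a surplus only for $r\geq3$, which is why the method requires $n\geq4$.
\end{rem}

\begin{cor}\label{words}
For any non-empty sequence $c_1,\dots,c_m$ in $\{0,1,2,3\}$, there is a filling with $\Theta\cong\id$ containing exceptional objects $e_1,\dots,e_m$ with $Se_s=P_{c_s}$, such that for $s<t$
\[
\Hom(e_t,e_s)=0,\qquad S:\Hom(e_s,e_t)\xrightarrow{\ \sim\ }\Hom(P_{c_s},P_{c_t}).
\]
\end{cor}

\begin{proof}
The filling $\cB_{c_1}*\dots*\cB_{c_m}*\cB_{c_m}*\dots*\cB_{c_1}$ has monodromy $[-2m]$. Append $m$ copies of the filling in Proposition \ref{shift}. Take the $e_s$ in the first $m$ factors, and use \eqref{directed}.
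\end{proof}

\section{Main theorem}

\begin{thm}\label{main}
For every finite graded quiver $Q$ and every $n\geq4$, the Calabi-Yau completion $\Pi_n(kQ)$ is a localization of a smooth proper dg algebra with an $n$-Calabi-Yau structure.
\end{thm}

We first prove this for quivers that come from chord diagrams, and then reduce to that case. We use the category $\cF$ of the previous section, with $d=n-1$.

Partition $\{1,\dots,m\}$ into pairs, called \emph{chords}, and give each a colour in $\{0,1,2,3\}$. Two chords \emph{cross} if their endpoints alternate. Chords of colour $0$ are \emph{nodes}, and the others are \emph{edges}. The diagram is \emph{admissible} if:
\begin{enumerate}
\item the nodes span disjoint intervals;
\item the two endpoints of each edge lie inside two different nodes;
\item edges of the same colour do not cross.
\end{enumerate}
Its quiver $\widetilde Q$ has the chords as vertices. Each edge receives an arrow of degree $0$ from the node at its left end, and an arrow of degree $1$ from the node at its right end. We use the convention in which an arrow $i\to j$ of degree $p$ contributes to $\Hom^{p+1}$ from the simple module at $i$ to the one at $j$.

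\begin{prop}\label{chords}
Theorem \ref{main} holds for the quiver $\widetilde Q$ of an admissible diagram.
\end{prop}

\begin{proof}
Apply Corollary \ref{words} to the colours of the endpoints. For a chord $I=(s<t)$, put $P_I=P_{c_s}$, and let $Z_I$ be the cone of the map $e_s\to e_t$ lifting $\id_{P_I}$. Then $SZ_I=0$. By Theorem \ref{closing}, we may regard the $Z_I$ as objects of a smooth proper $n$-Calabi-Yau category $\cC$.

The complex $\Hom(e_r,Z_I)$ vanishes for $r<s$ and for $r>t$. It equals $k[-d]$ for $r=s$, $\Hom(P_{c_r},P_I)$ for $s<r<t$, and $k$ for $r=t$. It follows that $\Hom(Z_I,Z_I)=k\oplus k[-n]$, and that for another chord $J=(r<r')$,
\[
\Hom(Z_J,Z_I)=\begin{cases}\Hom(P_J,P_I)&r<s<r'<t,\\ \Hom(P_J,P_I)[-1]&s<r<t<r',\\ 0&\text{otherwise.}\end{cases}
\]
By \eqref{P} and admissibility, two distinct objects are orthogonal unless they come from a node and an edge that cross. In that case the morphisms from the node to the edge form a line, in degree $1$ at the left end and in degree $2$ at the right end. The reverse morphisms have degrees $n-1$ and $n-2$ respectively.

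The algebra $\Pi=\Pi_n(k\widetilde Q)$ is semi-free on the arrows $\alpha$ of $\widetilde Q$, reverse arrows of degree $n-2-|\alpha|>0$, and loops of degree $n-1$, with quadratic differential \cite{Kel11}. It satisfies the hypotheses of Lemma \ref{extend}, and its simple modules have the same graded morphism spaces as the $Z_I$. Both collections carry a non-degenerate graded symmetric trace pairing of degree $n$ \cite[Theorem 3.1]{BD}. Apart from products with identities, the only possible non-zero products are those of a morphism between a node and an edge with its reverse. These are determined by the pairing. So the two graded endomorphism algebras are isomorphic.

We claim that every minimal strictly unital $A_\infty$-category with this cohomology has $m_l=0$ for $l\geq3$. Give a basis morphism of degree $p>0$ the weight $p-1\geq0$. The output of $m_l$ has degree $2+w$, where $w$ is the total weight of the inputs. This exceeds $n$ if some input has degree $n$. It also exceeds $n$ if there are three reverse morphisms, since $2+3(n-3)>n$. The following cases remain.
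\begin{enumerate}
\item A path of length $3$ or $5$ from a node to an edge. The output has degree at least $n-1>2$.
\item A path of length $3$ from an edge to a node. The output has degree at least $2n-4>n-1$.
\item A path of length $4$, which we may assume is closed. Passing through an edge has weight $n-3$ from left to right, $n-1$ from right to left, and $n-2$ if one returns to the same node. So $w=2n-4$, and the output has degree $2n-2>n$.
\end{enumerate}
In every case the output lies in a zero space, which proves the claim.

The two endomorphism dg algebras are therefore quasi-isomorphic. This gives a fully faithful functor $\Dfd(\Pi)\to\Perf(\cC)$, and Lemma \ref{extend} finishes the proof.
\end{proof}

The last ingredient is a graded form of the fact that every graph has a subdivision embedding in a book with three pages \cite{BK}.

\begin{lem}\label{stacks}
For every non-empty finite graded quiver $Q$, there is an admissible diagram such that $kQ$ is a localization of $k\widetilde Q$.
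\end{lem}

\begin{proof}
We write the diagram from left to right, using three stacks of labelled tokens. Each node encloses a sequence of push and pop operations. A push and the pop that undoes it are the endpoints of an edge, coloured by the stack. Edges of the same colour then never cross. A \emph{move} is a node that pops a token and pushes it onto a stack, possibly the same one.

Begin with one node for each vertex $v$ of $Q$. It pushes onto stack $1$ a token for each end of an arrow at $v$. Then treat the arrows $\alpha$ in turn. Empty stack $1$ by moves, sending the two tokens of $\alpha$ to stack $3$ and the others to stack $2$. When a token of $\alpha$ arrives on stack $3$, we may move it from that stack to itself any number of times. Add a node that pops both tokens of $\alpha$, and move the other tokens back to stack $1$.

The diagram is admissible, and the graph underlying $\widetilde Q$ is a subdivision of the one underlying $Q$. The walk that replaces $\alpha$ passes through $l$ edges from left to right, and then through $l'$ edges from right to left. It defines a word $w_\alpha$ of degree $l'-l$ in the arrows of $\widetilde Q$ and their inverses. The optional moves increase $l$ and $l'$ independently, so we can arrange that $l'-l=|\alpha|$.

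On each walk choose one arrow pointing forwards, and invert all the other arrows of $\widetilde Q$. Inverting free generators of a graded path category is a localization. The inverted arrows form a forest with one component for each vertex of $Q$. So every object becomes isomorphic to a shift of a vertex of $Q$, and the full subcategory on these vertices is freely generated by the words $w_\alpha$. This subcategory is $kQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\widetilde Q$ as in Lemma \ref{stacks}. A localization between smooth dg categories induces a localization between their Calabi-Yau completions \cite[Theorem 4.6]{Kel11}. Together with Proposition \ref{chords}, this gives localizations
\[
\cC\longrightarrow\Pi_n(k\widetilde Q)\longrightarrow\Pi_n(kQ),
\]
with $\cC$ smooth, proper and $n$-Calabi-Yau. Their composite is the required localization.
\end{proof}

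\end{document}
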